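# The geometric and analytic Baum–Connes conjectures agree for foliations and Lie groups, but not for all Lie groupoids

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Baum–Connes conjecture for a Lie groupoid $G\rightrightarrows M$ has two formulations.

The original one was stated in 1982 for Lie group actions and foliations [BC], and extended to Lie groupoids in [Co, II.10]. It concerns an index map $\mu:K^{\rm geo}_*(G)\to K_*(C^*_rG)$. The group $K^{\rm geo}_*(G)$ consists of symbols on proper $G$-manifolds, modulo wrong-way maps.

The modern formulation [BCH, Tu1] concerns the assembly map $\mu^{\rm an}$ on $K^{\rm top}_*(G)$, the equivariant K-homology of the universal proper space $\underline EG$. Choosing an operator with a given symbol defines a comparison map
$$\lambda:K^{\rm geo}_*(G)\to K^{\rm top}_*(G),\qquad \mu=\mu^{\rm an}\circ\lambda .$$
Carrillo Rouse and Wang [CW] ask for which Lie groupoids $\lambda$ is an isomorphism.

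**Previous results.**

- Baum, Higson and Schick [BHS] reconciled the two formulations for discrete groups, using vector bundles constructed by Lück and Oliver [LO]. See also [CWW].
- Geometric models of equivariant K-homology are known for compact Lie groups [BOSW], and for proper groupoids under hypotheses on vector bundles [EM3].
- If $\underline EG$ is itself a $G$-manifold, as for almost connected Lie groups, the comparison follows from Poincaré duality [EM2].

To my knowledge, both settings of the 1982 paper remained open: foliations with arbitrary holonomy, and general Lie groups (see [GJV, §4.3]). I also know of no earlier counterexample for the original definition.

**New results.** All Lie groupoids here are Hausdorff and second countable, as the analytic formulation requires. Call $G$ *circle-free* if no isotropy group contains a circle group $\mathbb T$. Equivalently, all compact subgroups of isotropy groups are finite. Call a smooth morphism $\phi:G\to H$ *proper* if $(r,\phi,s):G\to M\times H\times M$ is a proper map.

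**Theorem A.** *The map $\lambda:K_*^{\rm geo}(G;A)\to K_*^{\rm top}(G;A)$ is an isomorphism for every separable $G$-C\*-algebra $A$ in each of the following cases.*

1. *$G$ is circle-free.*
2. *$G$ is a Lie group, possibly with infinitely many components.*
3. *$G$ has a proper morphism to a groupoid as in 1 or 2.*

Case 1 contains all Hausdorff holonomy groupoids, monodromy groupoids and étale Lie groupoids. Case 3 contains all smooth Lie group actions, and the central $\mathbb T$-extensions that define twisted foliations. In all these cases the two conjectures are equivalent. For instance, by Tu's theorem [Tu2], the original conjecture holds for every foliation with amenable Hausdorff holonomy groupoid.

**Theorem B.** *There is an amenable Lie groupoid $G$, with isotropy groups $\mathbb T$, $\mathbb C$ and $\mathbb C\rtimes\mathbb T$, for which $\mu^{\rm an}$ is an isomorphism but $\mu$ and $\lambda$ are neither rationally injective nor rationally surjective.*

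So case 1 cannot be extended even to one-dimensional compact subgroups. I do not claim a necessary and sufficient condition on $G$.

**Method.** Baum and van Erp [BvE] reduce elliptic operators to Dirac operators by moving a symbol to a larger manifold. They use two moves that preserve the K-homology class: thickening by a vector bundle, through the Atiyah–Singer–Hörmander family of index one operators, and excision.

Proposition 3.1 is a groupoid form of these moves. For Theorem A we amalgamate proper $G$-manifolds until any given cocompact part of $\underline EG$ maps to a single one. A theorem of Pardon [Pa] supplies the vector bundles. For Theorem B we glue the index one operator into a gerbe on which the required bundles cannot exist. That non-torsion gerbes lack such bundles is well known (see [Pa, §1]).

## 2. Conventions and averaging

$G$-spaces are locally compact, Hausdorff and second countable, with anchor map $a$ to $M$. We write $G^x=r^{-1}(x)$ and fix a smooth Haar system $dg$.

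A *$G$-manifold* is a manifold $Z$ with a smooth action whose anchor is a submersion. We write $TZ=\ker da$ for its **vertical** tangent bundle. A closed invariant subset of a proper $G$-space is *$G$-compact* if its quotient is compact. An open invariant subset is *bounded* if its closure is $G$-compact.

We use the standard consequences of averaging over a proper action. Invariant metrics and partitions of unity exist. $G$-vector bundles are homotopy invariant, and continuously isomorphic smooth $G$-vector bundles are smoothly isomorphic. The fibrewise exponential map gives equivariant tubular neighbourhoods.

An invariant partition of unity also gives the following rule.

**Patching.** Let $W_1,W_2$ be invariant open subsets of a proper $G$-space. If $G$-maps $W_i\to X$ are $G$-homotopic on $W_1\cap W_2$, then there is a $G$-map $W_1\cup W_2\to X$.

**Lemma 2.1.** *Let $Y$ be a proper $G$-space and $Z$ a proper $G$-manifold.*

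*(a) Suppose $y_0\in Y$ and $z_0\in Z$ lie over the same point of $M$, and the stabiliser $G_{y_0}$ fixes $z_0$. Then some invariant neighbourhood of $y_0$ has a $G$-map to $Z$.*

*(b) Suppose $Y$ is a $G$-manifold, $u:Y\to Z$ is a continuous $G$-map, and $U\subset Y$ is bounded. Then $u|_U$ is $G$-homotopic to a smooth $G$-map.*

*Proof.* Choose an invariant metric on $TZ$, with fibrewise distance $d$. A $G$-compact set $L\subset Z$ is the saturation of a compact set. Hence there is $\varepsilon>0$ such that every probability measure $\nu$ supported in a fibrewise $\varepsilon$-ball centred in $L$ has a Riemannian centre of mass in that ball [Ka]. This centre is equivariant. It is a nondegenerate zero of $q\mapsto\int\exp_q^{-1}(p)\,d\nu(p)$, so it depends continuously on continuous data and smoothly on smooth data.

Let $O\subset Y$ be open, let $\varphi:O\to Z$ be a map over $M$, and let $0\le c\in C_c(O)$. For $y\in G\cdot\{c>0\}$, normalise the measure $c(g^{-1}y)\,dg$ on $G^{a(y)}$. Let $\nu_y$ be its image under $g\mapsto g\varphi(g^{-1}y)$. Then $\nu_{gy}=g\nu_y$. If every $\nu_y$ is supported in a ball as above, the centres of mass define a $G$-map $\bar\varphi$.

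(a) Let $\varphi$ be the anchor of $Y$ followed by a local section of $Z\to M$ through $z_0$. Let $L$ be the saturation of the image of a compact neighbourhood of $y_0$. The inequality $d(g\varphi(y),\varphi(gy))<\varepsilon$ holds near $G_{y_0}\times\{y_0\}$. By properness, it holds whenever $y$ and $gy$ lie in a small enough neighbourhood $O$ of $y_0$. The support of each $\nu_y$ then has diameter less than $\varepsilon$. Take $c(y_0)>0$.

(b) Take $c$ smooth with $G\cdot\{c>0\}\supset\overline U$, and put $L=G\cdot u(\operatorname{supp}c)$. Continuous sections of the submersion $Y\times_MZ\to Y$ can be approximated by smooth sections. So there is a smooth $\varphi$ with $d(\varphi,u)<\varepsilon$ on $\operatorname{supp}c$. Then $\nu_y$ is supported in the $\varepsilon$-ball about $u(y)$. The map $\bar\varphi$ is smooth, and short geodesics join it to $u$. ∎

## 3. Reduction to a mapping property

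We use Le Gall's groupoid-equivariant KK-theory [LG]. For a proper $G$-space $X$, put
$$K^*_G(X;A)=K_*\big(G\ltimes(C_0(X)\otimes_MA)\big),\qquad RK^G_*(X;A)=\varinjlim_{Y}KK_*^G(C_0(Y),A),$$
where $Y$ runs over the $G$-compact subsets of $X$. The second group is a homotopy functor on proper $G$-spaces, and $K_*^{\rm top}(G;A)=RK^G_*(\underline EG;A)$. We omit $A$ when $A=C_0(M)$.

For a proper $G$-manifold $Z$, let $D_Z\in KK^G(C_0(TZ),C_0(M))$ be the class of the Dolbeault operators on the almost complex fibres of $TZ\to M$.

A smooth $G$-map $h:Z\to Z'$ induces the wrong-way map $h_!:K_G^*(TZ;A)\to K^*_G(TZ';A)$. We recall its classical description.

- For an open embedding, $h_!$ is extension by zero.
- For the zero section of a $G$-vector bundle $E\to Z$, it is the Thom isomorphism of the complex vector bundle $TE\to TZ$.
- For a projection $Z\times_MZ'\to Z'$, it is the family index, given by $D_Z\otimes1$.

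Every $h$ is a composite of such maps, through a tubular neighbourhood of its graph. By definition,
$$K_*^{\rm geo}(G;A)=\varinjlim_{Z}K^*_G(TZ;A),$$
the colimit over proper $G$-manifolds and the maps $h_!$. Taking disjoint unions shows that every element is a single cycle $[Z,\xi]$. The index $\mu[Z,\xi]$ is the product of $\xi$ with the descent of $D_Z$.

As in [Co], symbols lie in operator K-theory. As in [BC, Co], they have $G$-compact support, while $Z$ need not be $G$-compact. The definition in [CW] asks that $Z$ be $G$-compact. We do not impose this, since it leaves no nonzero cycles even for the unit groupoid of $\mathbb R$.

We need two results of Emerson and Meyer.

**Green–Julg theorem** [EM1, Theorem 4.2]. Let $X$ be a proper $G$-space and $\mathcal B$ a $G\ltimes X$-algebra. Then assembly is an isomorphism
$$\varinjlim_Y KK_*^{G\ltimes X}(C_0(Y),\mathcal B)\cong K_*(G\ltimes\mathcal B).\tag{1}$$

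Let $\beta_X:K_*(G\ltimes\mathcal B)\to RK_*^G(X;\mathcal B)$ be the inverse of (1), followed by forgetting the $X$-structure. By naturality of assembly, $\beta_X$ commutes with $KK^{G\ltimes X}$-morphisms of $\mathcal B$. For the same reason, $p_*\beta_X=\beta_{X'}$ for each $G$-map $p:X\to X'$ of proper spaces, where $\mathcal B$ is viewed over $X'$ through $p$.

**Poincaré duality** [EM2, §1 and §§6–7]. For each proper $G$-manifold $Z$, the map
$${\rm Op}_Z:K_G^*(TZ;A)\to RK^G_*(Z;A),\qquad \xi\mapsto\beta_Z(\xi)\otimes_{C_0(TZ)}D_Z,$$
is an isomorphism.

For a closed manifold, the rotation argument of [BvE, §4] identifies this formula with choosing an operator. The comparison map is $\lambda[Z,\xi]=c_*{\rm Op}_Z\,\xi$, where $c:Z\to\underline EG$ is the classifying map.

The next statement is the groupoid form of [BvE, §2.5 and §3].

**Proposition 3.1.** *${\rm Op}_{Z'}\circ h_!=h_*\circ{\rm Op}_Z$ for every smooth $G$-map $h:Z\to Z'$.*

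*Proof.* Suppose $h$ is an open embedding or a projection. Then $h_!$ is induced by a class $k\in KK^{G\ltimes Z'}(C_0(TZ),C_0(TZ'))$. Dolbeault classes restrict to open sets and are multiplicative, so $k\otimes D_{Z'}=D_Z$. Hence
$${\rm Op}_{Z'}(h_!\xi)=\beta_{Z'}(\xi)\otimes k\otimes D_{Z'}=h_*\beta_Z(\xi)\otimes D_Z .$$

Now let $h$ be the zero section of a rank $n$ bundle $\pi:E\to Z$. Let $\tau\in KK^{G\ltimes Z}(C_0(TZ),C_0(TE))$ be the Thom class. We have $D_E=[\bar\partial]\otimes D_Z$, where $\bar\partial$ acts along the fibres of $TE\to TZ$.

The product $\tau\otimes[\bar\partial]$ is the family associated with the $O(n)$-equivariant Bott–Dirac operator. That operator has no cokernel, and its kernel is spanned by the invariant Gaussian. So $\tau\otimes[\bar\partial]=1$, and
$$\pi_*{\rm Op}_E(h_!\xi)=\beta_Z(\xi)\otimes\tau\otimes D_E={\rm Op}_Z\,\xi .$$
Finally, $h_*$ is the inverse of $\pi_*$. ∎

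Consider the following property of $G$.

> **(P)** Every $G$-compact proper $G$-space has a continuous $G$-map to a proper $G$-manifold.

**Proposition 3.2.** *If $G$ has (P), then $\lambda$ is an isomorphism for every $A$.*

*Proof.* An element of $K_*^{\rm top}(G;A)$ comes from some $\alpha\in RK_*^G(Y;A)$, with $Y\subset\underline EG$ a $G$-compact set. Take $u:Y\to Z$ as in (P). By universality, $c\circ u$ is $G$-homotopic to the inclusion. So the element equals $\lambda[Z,{\rm Op}_Z^{-1}u_*\alpha]$.

Suppose $\lambda[Z,\xi]=0$. By continuity of K-theory, $\xi$ is the extension by zero of a class $\xi_U$ on a bounded set $U\subset Z$. Choose a bounded $U'\supset\overline U$. The class $c_*{\rm Op}_U\,\xi_U$ vanishes in $RK_*^G(Y;A)$ for some $G$-compact $Y\subset\underline EG$ containing $c(U')$.

Take $u:Y\to Z'$ as in (P). By Lemma 2.1(b), applied to $U\subset U'$, the map $uc|_U$ is homotopic to a smooth $G$-map $h$. By Proposition 3.1,
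$${\rm Op}_{Z'}(h_!\xi_U)=u_*c_*{\rm Op}_U\,\xi_U=0.$$
Thus $h_!\xi_U=0$, and $[Z,\xi]=[U,\xi_U]=0$. ∎

It remains to prove (P) in the three cases of Theorem A.

## 4. Circle-free groupoids

In this section $G$ is circle-free, so proper actions have finite stabilisers.

**Pardon's theorem** [Pa, Theorem 1.1 and Corollary 1.3]. An *orbispace* is a topological stack with proper diagonal that is locally the quotient of a space by a finite group.

- A compact orbispace carries a complex vector bundle of positive rank whose fibres are multiples of the regular representations of the isotropy groups.
- A paracompact smooth orbifold of bounded dimension and isotropy order is the quotient of a manifold by a smooth action of some $U(n)$.

**Lemma 4.1.** *Let $Y$ be a $G$-compact proper $G$-space.*

*(a) Every point of $Y$ has an invariant neighbourhood with a $G$-map to a proper $G$-manifold.*

*(b) $Y$ carries a complex $G$-vector bundle of positive rank whose fibre at each $y$ is a multiple of the regular representation of $G_y$.*

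*Proof.* Let $\widetilde{\rm Conf}_m$ be the manifold of ordered $m$-tuples of distinct points in a common fibre $G^x$. Left translation is a free proper action on it. The tuples whose first entry is a unit form a global cross-section.

The symmetric group $\mathfrak S_m$ acts freely and commutes with $G$. So ${\rm Conf}_m=\widetilde{\rm Conf}_m/\mathfrak S_m$ is a proper $G$-manifold. For $m=|G_y|$, the subset $G_y\subset G^{a(y)}$ is a point of ${\rm Conf}_m$ fixed by $G_y$. Lemma 2.1(a) gives an invariant neighbourhood $W$ of $y$ and a $G$-map $W\to{\rm Conf}_m$. This proves (a).

Let $\widetilde W\to W$ be the induced $\mathfrak S_m$-cover. The action of $G$ on $\widetilde W$ is free and proper, with a global cross-section. So there is an equivalence of stacks
$$[W/G]\simeq[(\widetilde W/G)/\mathfrak S_m].$$
The diagonal of $[Y/G]$ is proper because the action is proper. Thus $[Y/G]$ is a compact orbispace, and Pardon's theorem gives (b). ∎

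The main step replaces a double mapping cylinder by a manifold.

**Lemma 4.2 (amalgamation).** *Let $h_i:Z_0\to Z_i$, $i=1,2$, be smooth $G$-maps of proper $G$-manifolds. Let $L_i\subset Z_i$, $i=0,1,2$, be $G$-compact, with $h_i(L_0)\subset L_i$. Then there are a proper $G$-manifold $Z$ and $G$-maps $u_i:L_i\to Z$, $i=1,2$, such that $u_1h_1$ and $u_2h_2$ are $G$-homotopic on $L_0$.*

*Proof.* We may replace the $Z_i$ by bounded neighbourhoods of the $L_i$, compatibly with $h_1,h_2$. We call this *shrinking*, and do it finitely many times.

*Step 1: a common bundle.* Shrink once, and form the double mapping cylinder of the closures $\overline Z_1\leftarrow\overline Z_0\to\overline Z_2$. Both maps are proper, so the cylinder is a $G$-compact proper $G$-space. Restricting the bundle of Lemma 4.1(b) gives bundles $V_i\to Z_i$ of some rank $n$, with
$$V_0\cong h_1^*V_1\cong h_2^*V_2 .$$

We may take these bundles smooth. Indeed, each orbifold $[Z_i/G]$ is a smooth quotient by a compact Lie group, and equivariant bundles for such groups can be smoothed.

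Each fibre of $V_i$ contains every irreducible real representation of the stabiliser. So any real $G$-vector bundle on $Z_i$ embeds at a given point into some $V_i^{\oplus k}$, equivariantly for the stabiliser. Averaging gives a $G$-bundle map that is injective near that point. Finitely many such maps suffice over a $G$-compact set. Thus, after shrinking, any given $G$-vector bundle on $Z_i$ is a summand of some $V_i^{\oplus k}$.

*Step 2: making $h_i$ an embedding.* Fix $i\in\{1,2\}$. Let $Q_i$ be the unitary frame bundle of $V_i$, and put $Q_0=h_i^*Q_i$. The stabilisers act faithfully on the fibres of $V_i$, so $G$ acts freely and properly on $Q_i$ and $Q_0$. Hence $Q_i/G$ and $Q_0/G$ are $U(n)$-manifolds.

After shrinking, the Mostow–Palais theorem embeds $Q_0/G$ equivariantly in a representation $W$ of $U(n)$. The resulting embedding $Q_0/G\to(Q_i/G)\times W$ lifts to an embedding $Q_0\to Q_i\times W$ of principal $G$-bundles. Dividing by $U(n)$ gives a $G$-embedding
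$$e_i:Z_0\to E_i':=Q_i\times_{U(n)}W$$
that covers $h_i$. Its normal bundle $N_i'$ satisfies $TZ_0\oplus N_i'\cong h_i^*(TZ_i\oplus E_i')$.

*Step 3: matching the normal bundles.* By Step 1, after shrinking there are an integer $k$ and bundles $E_i''\to Z_i$ with
$$TZ_0\oplus E_0''\cong V_0^{\oplus k},\qquad TZ_i\oplus E_i'\oplus E_i''\cong V_i^{\oplus k}\quad(i=1,2).$$
Put $E_i=E_i'\oplus E_i''\oplus V_i^{\oplus k}$. The normal bundle of $e_i:Z_0\to E_i$ is
$$N_i'\oplus h_i^*E_i''\oplus V_0^{\oplus k}\;\cong\;(N_i'\oplus h_i^*E_i''\oplus TZ_0)\oplus E_0''\;\cong\; V_0^{\oplus k}\oplus E_0''.$$
The last bundle does not depend on $i$. Call it $N$. Tubular neighbourhoods give open $G$-embeddings $\tau_i:N\to E_i$ extending $e_i$.

*Step 4: gluing.* Define
$$Z=\big(E_1\times(0,1)\big)\cup\big(N\times(0,3)\big)\cup\big(E_2\times(2,3)\big).$$
Here $(v,t)\in N\times(0,3)$ is identified with $(\tau_1v,t)$ if $t<1$, and with $(\tau_2v,t)$ if $t>2$.

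The function $t$ is continuous and invariant. The set $\{t<2\}$ is an invariant open subset of $E_1\times(0,2)$, and $\{t>1\}$ is an invariant open subset of $E_2\times(1,3)$. Any two points with the same value of $t$ lie together in one of these two proper $G$-manifolds. Hence $Z$ is Hausdorff and the action is proper. The anchor is a submersion.

Let $u_1$ and $u_2$ be the zero sections at $t=1/2$ and $t=5/2$. Scaling in the fibres of $E_1$ deforms $u_1h_1$ to $(e_1,1/2)$. Moving along $N\times(0,3)$ deforms this to $(e_2,5/2)$. Scaling in $E_2$ then gives $u_2h_2$. ∎

**Proof of Theorem A(1).** Let $Y$ be a $G$-compact proper $G$-space. Call an invariant open subset *good* if it has a $G$-map to a proper $G$-manifold. By Lemma 4.1(a), finitely many good sets cover $Y$. We show how to reduce their number if there are at least two.

Let $v_i:W_i'\to Z_i$, $i=1,2$, be two members of the cover with their maps. Choose invariant open sets $W_i$ with $\overline W_i\subset W_i'$, so that replacing $W_i'$ by $W_i$ still gives a cover. Apply Lemma 4.2 to the projections from $Z_0=Z_1\times_MZ_2$, with
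$$L_i=v_i(\overline W_i),\qquad L_0=(v_1,v_2)(\overline W_1\cap\overline W_2).$$
The maps $u_1v_1$ and $u_2v_2$ are homotopic on $W_1\cap W_2$. By patching, $W_1\cup W_2$ is good. By induction $Y$ is good, so $G$ has (P). ∎

## 5. Proper morphisms and Lie groups

**Lemma 5.1.** *If $\phi:G\to H$ is a proper morphism and $H$ has (P), then $G$ has (P).*

*Proof.* Let $Y$ be a $G$-compact proper $G$-space. Choose $0\le c\in C_c(Y)$ with $\int c(g^{-1}y)\,dg=1$ for all $y$. A model for $\underline EH$ is the space of positive measures of mass in $(1/2,1]$ on the fibres $H^x$ [Tu1, §6].

The map $y\mapsto\phi_*(c(g^{-1}y)\,dg)$ is continuous and $\phi$-equivariant. Its image lies in an $H$-compact subset of $\underline EH$. By (P) we get a $\phi$-equivariant map from $Y$ to a proper $H$-manifold $Z$. This is a $G$-map from $Y$ to the $G$-manifold $M\times_{H^{(0)}}Z$.

That action is proper. Indeed, suppose $(m_k,z_k)$ and $g_k(m_k,z_k)$ converge. Then $\phi(g_k)$ has a convergent subsequence, and so does $g_k$, since $\phi$ is proper. ∎

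We use the following structure theorem [Ho, XV.3.1]. Let $J$ be a Lie group with finitely many components. Every compact subgroup lies in a maximal one, and the maximal ones are conjugate. If $K_J$ is maximal, then $J/K_J$ is $K_J$-diffeomorphic to a linear representation. In particular,
$$(J/K_J)^F\text{ is nonempty and contractible for every compact subgroup }F\subset J.\tag{2}$$

Now let $H$ be any Lie group, with identity component $H^0$. Let $K$ be a maximal compact subgroup of $H^0$, and let $N$ be its normaliser in $H$. By conjugacy, $H=H^0N$.

**Lemma 5.2.** *The manifold $H/N$ is $F$-equivariantly contractible for every compact subgroup $F\subset H$.*

*Proof.* Put $J=H^0F$ and $N_J=N\cap J$, so that $H/N=J/N_J$. Choose a maximal compact subgroup $K_J\supset K$ of $J$. Then $K_J\cap H^0=K$, so $K_J\subset N_J$. Since $K_J$ meets every component of $J$,
$$N_J/K_J=(N\cap H^0)/K=(H^0/K)^K .$$
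This space is connected by (2). So $N_J$ has finitely many components, and $K_J$ is maximal compact in it.

Consider the map $(J/K_J)^F\to(J/N_J)^F$. At a fixed point $jN_J$, put $F'=j^{-1}Fj\subset N_J$. The fibre there is $(N_J/K_J)^{F'}$, which is nonempty and contractible by (2). The map is locally trivial, as one sees by exponentiating an $F'$-invariant complement of ${\rm Lie}(N_J)$ in ${\rm Lie}(J)$. Its total space is contractible by (2). Hence $(H/N)^F$ is weakly contractible.

The same holds for all closed subgroups of $F$. Smooth $F$-manifolds are $F$-CW complexes [Il], so the equivariant Whitehead theorem finishes the proof. ∎

**Proof of Theorem A(2) and (3).** The group $N/K$ is circle-free, since the preimage of a circle would be a compact subgroup of $H^0$ strictly containing $K$. By Section 4 and Lemma 5.1, $N$ has (P).

Let $Y$ be an $H$-compact proper $H$-space. By Palais' slice theorem, it is covered by finitely many invariant open sets of the form $H\times_FY'$, with $F$ compact. By Lemma 5.2, any invariant open subset of such a set has an $H$-map to $H/N$, unique up to homotopy. Patching inductively gives an $H$-map $Y\to H/N$.

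Therefore $Y=H\times_NY_0$ for an $N$-compact proper $N$-space $Y_0$. Map $Y_0$ to a proper $N$-manifold $Z_0$. Then $Y$ maps to the proper $H$-manifold $H\times_NZ_0$. So $H$ has (P), which proves (2). Lemma 5.1 now gives (3). ∎

## 6. The counterexample

### 6.1 The groupoid

Let $B=(S^1\times S^3)\,\#\,(S^1\times S^3)$. The connected-sum sphere $\Sigma$ separates $B$ into open sets $B_1$ and $B_2$. In $B_i$ take
$$C_i=S^1\times\{{\rm pt}\},\qquad S_i=\{{\rm pt}\}\times S^3 .$$
Let $\theta_i\in H^1(B;\mathbb Z)$ be dual to $S_i$, with $\theta_i(C_i)=1$. Put
$$\delta={\rm PD}[C_1]+{\rm PD}[C_2]\in H^3(B;\mathbb Z).$$

Choose a collar $U_0=\Sigma\times(-2,2)$ whose closure misses all $C_i$ and $S_i$. Let $f:U_0\to\mathbb R$ be the square of the collar coordinate. Complete $U_0$ to a finite cover of $B$ by open balls $U_j$, $j\ge1$, disjoint from $\Sigma$.

The class $\delta$ vanishes on every member of the cover. It is therefore the Dixmier–Douady class of a smooth central $\mathbb T$-extension $R=\bigsqcup R_{ij}$ of the Čech groupoid $\bigsqcup(U_i\cap U_j)$. Here $R_{jj}=U_j\times\mathbb T$.

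An $R$-equivariant bundle has *weight* $k$ if $\zeta\in\mathbb T$ acts by $\zeta^k$. For a smooth map $p:F\to B$, the basic property of gerbes [Mu] is
$$p^*R\text{ has a line bundle of weight }k\iff k\,p^*\delta=0.\tag{3}$$

Let $M=\bigsqcup_j U_j\times\mathbb C$. Start with the product of $R$ and the pair groupoid of $\mathbb C$. Replace its $(0,0)$ block by the transformation groupoid $G_{00}$ of the action
$$(v,\zeta)\cdot(b,w)=(b,\ \zeta w+f(b)v)$$
of $\mathbb C\rtimes\mathbb T$ on $U_0\times\mathbb C$. Over $U_0\setminus\Sigma$, the substitution $w'=\zeta w+f(b)v$ identifies the new block with the old one. Every product involving an index $j\neq0$ takes place over $B\setminus\Sigma$, and is defined through this identification.

The result is a Hausdorff Lie groupoid $G\rightrightarrows M$ over $B$, with the isotropy groups listed in Theorem B. It maps onto $R$. It also contains $R$, as the subgroupoid where all $\mathbb C$-coordinates vanish.

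Over $B\setminus\Sigma$, the groupoid $G$ is proper. Over $U_0$, it is equivalent to an action groupoid of a solvable group. Approximately invariant means can be patched by a partition of unity on $B$, so $G$ is amenable. By [Tu2], $\mu^{\rm an}$ is an isomorphism for $G$ and for its restriction over any open subset of $B$. It thus suffices to prove Theorem B for $\mu$.

For locally closed $X\subset B$, write $\mathcal A_X=C^*(G|_X)$, and put $\mathcal A=\mathcal A_B$. If $X$ misses $\Sigma$, then $\mathcal A_X=C^*(R|_X)\otimes\mathcal K$ is a direct sum over weights. Its weight zero summand is Morita equivalent to $C_0(X)$.

Let $C$ be either a point of $B\setminus U_0$ or the circle $C_1$, and let $d=\dim C$. Restricting to $C$ and taking weight zero defines
$$m_C:K_d(\mathcal A)\to K^d(C)\cong\mathbb Z .$$

### 6.2 The index one class

Put $D_0=\Sigma\times[-1,1]$ and $D_1=B\setminus(\Sigma\times(-1,1))$.

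**Lemma 6.1.** *There is $x\in K_0(\mathcal A)$ whose restriction to $D_1$ is the trivial line bundle in weight zero. In particular, $m_{\rm pt}(x)=1$.*

*Proof.* Let $\mathcal T$ be the transformation groupoid of the action $(v,\zeta)(s,w)=(s,\zeta w+sv)$ on $[0,1]\times\mathbb C$. This is Connes' tangent groupoid of $\mathbb R^2$, crossed with rotations.

Evaluation at $0$ identifies $K_0(C^*\mathcal T)$ with $K^0_{\mathbb T}(T\mathbb R^2)$. Evaluation at $1$ is then the equivariant analytic index. The Bott element is the symbol of the index one operator of [BvE, §3.2], so its index is the trivial representation.

Pull this class back along $f:D_0\to[0,1]$. We obtain a class for $G_{00}|_{D_0}$, hence for the equivalent groupoid $G|_{D_0}$. On $D_0\cap D_1$ we have $f=1$, so there the class is the trivial line bundle in weight zero. The Mayer–Vietoris sequence for $B=D_0\cup D_1$ gives $x$. ∎

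### 6.3 An obstruction for geometric cycles

Let $Z$ be a proper $G$-manifold, and let $Z_R$ be its part over $\bigsqcup U_j\times\{0\}$. This is an $R$-manifold. Its $\mathbb T$-fixed set $\widetilde F$ is a manifold submersing to $\bigsqcup U_j$. The action of $R$ on $\widetilde F$ factors through the Čech groupoid. So $F=\widetilde F/R$ is a manifold with a submersion $p:F\to B$. We call $F$ the *fixed locus* of $Z$, and write $TF=\ker dp$.

Decompose $TZ|_{\widetilde F}=T\widetilde F\oplus N$. The bundle $N$ has a unique $R$-invariant complex structure for which all its weights are positive.

By a *component of $Z$* we mean the preimage of a connected component of $Z/G$.

**Lemma 6.2.**

*(a) The map $F\to Z/G$ is proper.*

*(b) Let $F'$ be a connected component of $F$ on which $p^*\delta$ is not torsion. Then the component of $Z$ containing $F'$ lies over $B\setminus\Sigma$.*

*Proof.* (a) Properness can be checked locally over $B$. Over $B\setminus\Sigma$, the set $F$ is closed in $Z_R/R=Z/G$.

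Over $U_0$, suppose that the points $z_k$ are fixed by $\mathbb T$ and that $(v_k,\zeta_k)z_k$ converges. The element $(2v_k,-1)$ fixes $(v_k,\zeta_k)z_k$. By properness of the action, the sequence $v_k$ is bounded. So $z_k$ has a convergent subsequence.

(b) If $N\ne0$ on $F'$, then $\det N$ has positive weight, and (3) makes $p^*\delta$ torsion. So $N=0$ on $F'$.

Let $z\in\widetilde F$ lie over $b\in\Sigma$. The group $\mathbb C\rtimes\mathbb T$ acts properly on the fibre of $Z$ over $(b,0)$, so $\mathbb C$ acts freely on it. The tangent space to the orbit $\mathbb Cz$ is a nontrivial representation of $\mathbb T$. Thus $N_z\neq0$. It follows that $F'$ lies over $B\setminus\Sigma$.

There $Z/G=Z_R/R$, and $N=0$ means that $F'$ is open in $Z/G$. It is closed by (a). So it is a whole component of $Z/G$. ∎

**Lemma 6.3.** *If $p^*{\rm PD}[C]=0$ in $H^*(F;\mathbb R)$, then $m_C(\mu[Z,\xi])=0$ for all $\xi\in K^d_G(TZ)$.*

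*Proof.* The fixed locus of the proper $G$-manifold $TZ$ is $TF$. By Lemma 6.2(a), a $G$-compact subset of $TZ$ meets $T\widetilde F$ in an $R$-compact set. In view of (1), $\xi$ therefore restricts to a class $\xi_F\in K_R^d(T\widetilde F)$.

This group is a direct sum over weights and over the components of $F$. Its weight zero part is the ordinary compactly supported group $K^d(TF)$. Let $\eta\in K^d(TF)$ be the weight zero part of
$$(-1)^{{\rm rk}N}\,\xi_F\otimes\det N\otimes{\rm Sym}^\bullet(N\oplus N).\tag{4}$$
Only finitely many terms contribute, since $\xi_F$ has finitely many weights and the weights of $N$ are positive. The factor multiplying $\xi_F$ in (4) is the inverse of
$$\Lambda_{-1}(N\otimes_{\mathbb R}\mathbb C)=(-1)^{{\rm rk}N}(\det N)^{-1}\Lambda_{-1}(N)^2,$$
expanded in increasing weights.

Trivialise the gerbe over $C$. Then $Z|_C$ corresponds to a $\mathbb T$-manifold $X$ with an invariant submersion to $C$, and $X^{\mathbb T}=p^{-1}(C)$. The full tangent bundle of $X$ is the vertical one times $\mathbb R^d$. So $\xi|_C$ is a compactly supported symbol on $X$. Its equivariant index is
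$$\mu[Z,\xi]|_C\in K^d_{\mathbb T}(C)\cong\mathbb Z[t,t^{-1}].$$

The localisation theorem [AS, §2] computes this index, as a rational function of $t$. It equals the index on $X^{\mathbb T}$ of the restricted symbol divided by $\Lambda_{-1}(N\otimes_{\mathbb R}\mathbb C)$. Expand both sides in $\mathbb Z((t))$ and compare constant terms. This gives
$$m_C(\mu[Z,\xi])={\rm ind}\big(\eta|_{p^{-1}(C)}\big).$$
Since $p$ is a submersion, the cohomological index formula rewrites the right side as
$$\sum_{F'}\pm\int_{TF'}{\rm ch}(\eta)\,{\rm Td}(TF'\otimes\mathbb C)\;p^*{\rm PD}[C],$$
summed over the components of $F$. The class ${\rm ch}(\eta)$ has compact support, so every term vanishes. ∎

### 6.4 Failure of surjectivity

Take $C$ to be a point. The class ${\rm PD}[{\rm pt}]$ equals $\pm\theta_1\cup\delta$, and it vanishes on $B\setminus\Sigma$. By Lemma 6.2(b), its pullback to every component of every fixed locus is zero in real cohomology. Lemma 6.3 gives $m_{\rm pt}\circ\mu=0$.

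Since $m_{\rm pt}(x)=1$, no nonzero multiple of $x$ lies in the image of $\mu$.

### 6.5 Failure of injectivity

**Lemma 6.4.** *If $W\subset B$ is open and $\delta|_W=0$, then $\mu$ is an isomorphism for $G|_W$.*

*Proof.* By (3), $R|_W$ has a Hermitian line bundle $L$ of weight one. The bundle $E=L^{\oplus3}$ has real rank $6$, so it has a smooth unit section $e$ over the $4$-manifold $U_0\cap W$. Pull $E$ back along $G\to R$.

Over $W\setminus\Sigma$, define a section $\sigma$ by $\sigma(b,w)=w\,e(b)/f(b)$ on the chart with index $0$, and by $\sigma=0$ on the other charts. The cocycle
$$\kappa(g)=\sigma(r(g))-g\,\sigma(s(g))$$
equals $v\,e(b)$ on $G_{00}$. It therefore extends smoothly over $\Sigma$, and defines an affine action $g\cdot u=gu+\kappa(g)$ on $E$.

This action is proper, because $|\kappa|=|v|$ on $G_{00}$ and $(r,s)$ is proper on every other block. Every proper $G|_W$-space maps equivariantly to this affine bundle, by averaging the zero section. So $G|_W$ has (P). Apply Proposition 3.2 and [Tu2]. ∎

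For a proper $G$-manifold $Z$, let $Z^{(1)}$ be the union of the components that lie entirely over $B_1$. For $\xi\in K_G^1(TZ)$, put
$$I(Z,\xi)=m_{C_1}\big(\mu[Z^{(1)},\xi|_{Z^{(1)}}]\big).$$
On $B_1$ we have ${\rm PD}[C_1]=\delta$. So Lemma 6.3 has the following consequence:

$(*)$ $m_{C_1}\circ\mu$ vanishes on any cycle over $B_1$ for which $p^*\delta$ is torsion on each component of the fixed locus.

**Lemma 6.5.** *$I$ defines a homomorphism $K_1^{\rm geo}(G)\to\mathbb Z$.*

*Proof.* $I$ is additive in $\xi$. Let $h:Z\to Z'$ be a smooth $G$-map, and write
$$Z^{(1)}=h^{-1}(Z'^{(1)})\sqcup Z''.$$
Since $h_!$ preserves $\mu$, the first part contributes exactly $I(Z',h_!\xi)$ to $I(Z,\xi)$.

The set $Z''$ maps into components of $Z'$ whose images in $B$ meet both $B_1$ and its complement. These images are connected, so they meet $\Sigma$. By Lemma 6.2(b), $\delta$ is torsion on every component of their fixed loci. The map $h$ sends the fixed locus of $Z''$ into these fixed loci, so the same holds for $Z''$. By $(*)$, $Z''$ contributes zero. ∎

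The complement of $S_1\cup S_2$ in $B$ is connected. So we can join $S_1$ to $S_2$ by a tube and obtain a connected cooriented closed hypersurface $S_3$ dual to $\theta_1-\theta_2$. Then
$$\langle\delta,[S_3]\rangle=\pm(\theta_1-\theta_2)([C_1]+[C_2])=0 .$$
Choose tubular neighbourhoods $W_i\cong S_i\times\mathbb R$ for $i=1,2,3$, with $W_i\subset B_i\setminus U_0$ for $i=1,2$. Since $S_3$ is connected and oriented, $\delta|_{W_3}=0$.

Let $y_i\in K^1(W_i)$ be the pullback of the generator of $K^1(\mathbb R)$. Its image in $K^1(B)$ comes from ${\rm PD}[S_i]$ under the homomorphism $H^1(B;\mathbb Z)=[B,U(1)]\to K^1(B)$. Thus
$$y_1-y_2-y_3=0\quad\text{in }K^1(B).$$

Since $\mathcal A$ is a $C(B)$-algebra, we can form the products $y_ix\in K_1(\mathcal A_{W_i})$. Each is the index of a geometric cycle $\gamma_i$ lying over $W_i$. For $i=1,2$, the groupoid $G|_{W_i}$ is proper, and we take $\gamma_i=[M|_{W_i},y_ix]$. For $i=3$, we use Lemma 6.4.

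Put $\gamma=\gamma_1-\gamma_2-\gamma_3\in K_1^{\rm geo}(G)$. Then
$$\mu(\gamma)=(y_1-y_2-y_3)x=0 .$$
On the other hand:

- $I(\gamma_1)=m_{C_1}(y_1x)=\pm1$, by Lemma 6.1 and $\theta_1(C_1)=1$.
- $I(\gamma_2)=0$, since $\gamma_2$ lies over $B_2$.
- $I(\gamma_3)=0$ by $(*)$, since $\delta|_{W_3}=0$.

So $I(\gamma)=\pm1$, and $\gamma$ is an element of infinite order in $\ker\mu$. This completes the proof of Theorem B. ∎
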